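\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sp}{\mathcal S^{m-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\w}{\wedge}

\title{All limit laws of near optimal trajectories\\ in the $\infty$-Laplacian game}
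\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The solution $u$ of the Dirichlet problem for $-2\Delta_\infty u=h$, with $h$ continuous and nowhere zero, is the value of a stochastic differential game of Atar and Budhiraja. For smooth $u$, they found diffusions that arise as limits of the state process under suitably chosen $\delta$-optimal play, and left open the case of arbitrary $\delta$-optimal play. We give necessary and sufficient conditions for a law to be such a limit, with no regularity assumption on $u$. In particular, the limits of near equilibria are exactly the laws of continuous paths, stopped on the boundary at an integrable time, under which $u(X_t)+\int_0^th(X_s)ds$ is a martingale. Limits always exist and are never unique.

\medskip\noindent
{\bf AMS subject classifications:} 91A15, 91A23, 35J70

\noindent
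{\bf Keywords:} Stochastic differential games; infinity-Laplacian; near optimal play; Perron's method
\end{abstract}

\section{Introduction and main result}

Let $G\subset\R^m$, $m\ge2$, be a bounded $C^2$ domain, let $g\in C(\pl G)$, and let $h\in C(\bar G)$ have no zeros. This paper concerns the problem
\begin{equation}\label{pde}
-2\Delta_\infty u=h\ \text{ in }G,\qquad u=g\ \text{ on }\pl G,
\end{equation}
where $\Delta_\infty f=|Df|^{-2}Df'\,D^2f\,Df$ wherever $Df\ne0$. The operator goes back to Aronsson \cite{Aro} and its viscosity theory to Jensen \cite{Jen}. Peres, Schramm, Sheffield and Wilson \cite{PSSW} proved that \eqref{pde} has a unique viscosity solution $u$, obtained it as a limit of values of tug-of-war games, and discussed heuristically the limit of the trajectories. Atar and Budhiraja \cite{AB10} constructed a stochastic differential game (SDG) whose value is exactly $u$. In \cite{AB08} they related this game to the equation
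\begin{equation}\label{sde}
dX_t=2\bar p(X_t)dW_t+2q(X_t)dt,\qquad
\bar p=\frac{Du}{|Du|},\quad q=\frac{D^2u\,Du-\Delta_\infty u\,Du}{|Du|^2}.
\end{equation}
They assumed that $u\in C^2(\bar G)$, that $Du\neq0$, and that the coefficients have bounded, uniformly continuous extensions for which weak uniqueness holds. They then constructed $\delta$-optimal plays whose state processes converge in law, as $\delta\to0$, to the solution of \eqref{sde}. The identification of the limit under arbitrary $\delta$-optimal play was left open. The revised and published version \cite{AB11}, again for smooth $u$, exhibits a family of diffusions that can occur as limits, and finds the limit along a sequence of near saddle points. (For a related question in discounted stochastic games, see \cite{SV}.) {\it Our purpose is to determine all the laws that occur as limits under $\delta$-optimal play, for all data $G,g,h$ as above.}

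Since the drift in the game is unbounded, the two players together can steer the state along almost any path. What restricts the path is that a player may abandon it and collect the value of the game from the current position. We show that this is essentially the only restriction, by letting a strategy follow a prescribed play and retaliate as soon as the opponent departs from it. Such threats are a classical device for nonzero-sum games; see Buckdahn, Cardaliaguet and Rainer \cite{BCR} for their use in describing equilibrium payoffs of SDG. To handle nonsmooth $u$ we apply Perron's method \cite{Ish} to piecewise smooth strict sub- and supersolutions. This step is modeled on the work of S\^irbu \cite{Si1,Si2}, and is adapted here to unbounded controls and an exit time.

We now recall the game of \cite{AB10,AB08} and state the results, which are proved in Section 2. Let $(\Omega,\cF,\{\cF_t\},\PP)$ satisfy the usual conditions and carry an $(m+1)$-dimensional $\{\cF_t\}$-Brownian motion, whose first coordinate is $W$. Let $\cH=\Sp\times[0,\infty)$, with $\Sp$ the unit sphere, and $\N=\{1,2,\dots\}$. The maximizer and the minimizer choose $\cH$-valued processes $Y^0=(A,C)$ and $Z^0=(B,D)$, and the state is
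\begin{equation}\label{state}
X_t=x+\int_0^t(A_s-B_s)dW_s+\int_0^t(C_s+D_s)(A_s+B_s)ds .
\end{equation}

\begin{definition}\label{def1}
(i) A {\it control} is a pair $Y=(Y^0,K)$, where $Y^0=(A,C)$ is progressively measurable with values in $\cH$, $K\in\N$, and $\sup_tC_t\le K$ a.s. We call $\bS(Y)=K$ the {\it declared bound}. The set of controls is $M$.

(ii) A {\it strategy} is a map $\beta:M\to M$ with $\sup_Y\bS(\beta[Y])<\infty$ and the following property, for every $t$. If $\bS(Y)=\bS(\tilde Y)$ and, with probability one, $Y^0=\tilde Y^0$ a.e.\ on $[0,t]$, then the same two relations hold for $\beta[Y]$ and $\beta[\tilde Y]$. The set of strategies is $\Gamma$.

(iii) A strategy $\beta$ is {\it pathwise} if, for all $Y,\tilde Y\in M$ and all $t$, one has $\beta[Y]^0=\beta[\tilde Y]^0$ a.e.\ on $[0,t]$, a.s.\ on the event $\{Y^0=\tilde Y^0\text{ a.e.\ on }[0,t]\}$.
\end{definition}

Parts (i) and (ii) are the definitions of \cite{AB10,AB08}. They allow a strategy to react to the declared bound, and to react on all of $\Omega$ to a deviation made on a small event. Part (iii), which is close to the notion of strategy in \cite{BL}, rules out both. The feedback strategies of \cite{AB08} are pathwise. We treat both classes.

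With $\tau=\inf\{t:X_t\notin G\}$, the payoff is
\[
J(x,Y,Z)=\EE\Big[\int_0^\tau h(X_s)ds+g(X_\tau)\Big].
\]
If $\PP(\tau=\infty)>0$, it is $+\infty$ for $h>0$ and $-\infty$ for $h<0$. Write $J^x(Y,\beta)=J(x,Y,\beta[Y])$ and $J^x(\alpha,Z)=J(x,\alpha[Z],Z)$. The main theorem of \cite{AB10} states that the lower and upper values both equal $u$:
\begin{equation}\label{value}
\inf_{\beta\in\Gamma}\sup_{Y\in M}J^x(Y,\beta)=u(x)=\sup_{\alpha\in\Gamma}\inf_{Z\in M}J^x(\alpha,Z).
\end{equation}
Fix $x\in G$. As in \cite{AB08}, $(Y,\beta)\in M\times\Gamma$ is a {\it $\delta$-optimal play} for the lower game if
\[
\sup_{\tilde Y\in M}J^x(\tilde Y,\beta)\le u(x)+\delta
\qquad\text{and}\qquad
J^x(Y,\beta)\ge\sup_{\tilde Y\in M}J^x(\tilde Y,\beta)-\delta .
\]
A $\delta$-optimal play $(\alpha,Z)$ for the upper game is defined symmetrically. We call $(Y,Z)$ a {\it $\delta$-equilibrium} if there are pathwise strategies with $\beta[Y]=Z$ and $\alpha[Z]=Y$ such that $(Y,\beta)$ and $(\alpha,Z)$ are both $\delta$-optimal plays.

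The {\it trajectory} of a play is the random element $\bX=(X(\cdot\w\tau),\tau)$ of the space $\cX=C([0,\infty):\bar G)\times[0,\infty]$. Denote the coordinates on $\cX$ by $(\xi,T)$, and let $\cG_t=\sigma(\xi_s,\,T\w s:s\le t)$. Let $\cP_x$ be the set of probability measures $Q$ on $\cX$ such that
\[
E_QT<\infty,\qquad\text{and, $Q$-a.s.,}\quad \xi_0=x,\quad \xi=\xi(\cdot\w T),\quad \xi_T\in\pl G.
\]
The path may touch $\pl G$ before time $T$. For $w\in C(\bar G)$ define on $\cX$
\[
N^w_t=w(\xi_{t\w T})+\int_0^{t\w T}h(\xi_s)ds,
\]
where $t=\infty$ is allowed if $T<\infty$. Note that $\sup_t|N^w_t|$ is integrable under every $Q\in\cP_x$.

One more function is needed. For $p\ne0$, $\bar p=p/|p|$, and a symmetric matrix $S$, put
\[
F_1(p,S)=\min_{b\in\Sp}\Big\{\frac12(\bar p-b)'S(\bar p-b)+(\bar p+b)\cdot p\Big\},
\qquad F_\infty(p,S)=2\bar p'S\bar p .
\]
Let $v$ be the viscosity solution of $F_1(Dv,D^2v)+h=0$ in $G$, $v=g$ on $\pl G$. It exists, is unique, and satisfies $v\le u$, by Proposition \ref{prop1} below. It is the amount that the maximizer can secure when confined to $C\le1$.

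\begin{theorem}\label{th1}
Let $x\in G$, let $\delta_n\downarrow0$ be positive numbers, and let $Q$ be a probability measure on $\cX$.
\begin{itemize}
\item[i.] There are $\delta_n$-optimal plays $(Y^n,\beta^n)$ for the lower game whose trajectories converge in law to $Q$ if and only if $Q\in\cP_x$,
\begin{equation}\label{c1}
E_QN^v_t\le u(x)\quad\text{for all }t\ge0,
\end{equation}
and
\begin{equation}\label{c0}
E_QN^u_\infty=u(x)\quad\text{in the case }h<0 .
\end{equation}
\item[ii.] There are such plays with all $\beta^n$ pathwise if and only if $Q\in\cP_x$, \eqref{c0} holds, and
\begin{equation}\label{c2}
E_QN^u_\sigma\le u(x)\quad\text{for all $\{\cG_t\}$-stopping times }\sigma .
\end{equation}
\item[iii.] There are $\delta_n$-equilibria whose trajectories converge in law to $Q$ if and only if $Q\in\cP_x$ and $N^u$ is a $\{\cG_t\}$-martingale under $Q$.
\end{itemize}
The limits for the upper game are obtained from (i) and (ii) on replacing $(g,h)$ by $(-g,-h)$.
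\end{theorem}

The conditions do not involve $\{\delta_n\}$. Thus the theorem describes all subsequential limits as well, and no rate of decay of $\delta_n$ reduces the set of limits.

Our first corollary contains the main theorem of \cite{AB08}, without its extension and uniqueness hypotheses.

\begin{corollary}\label{cor1}
Suppose that $u\in C^2(\bar G)$ and $Du\ne0$ on $\bar G$. On any filtered probability space, let $X_0=x$ and, up to the exit time $\tau$ of $X$ from $G$,
\[
dX_t=2\bar p(X_t)dW_t+\theta_tdt,\qquad \theta_t\cdot Du(X_t)=0,
\]
with $\theta$ progressively measurable and locally integrable. Then the law of $(X(\cdot\w\tau),\tau)$ is a limit of trajectories of $\delta_n$-equilibria. This applies to every weak solution of \eqref{sde}. One such solution is $X_t=\gamma(2W_t)$, where $\dot\gamma=\bar p(\gamma)$ and $\gamma(0)=x$.
\end{corollary}

The second corollary requires no smoothness. It shows that convergent near optimal plays always exist, and that neither uniqueness of the limit nor tightness ever holds.

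\begin{corollary}\label{cor2}
For all $G,g,h$ and $x\in G$, infinitely many laws are limits of trajectories of $\delta_n$-equilibria, and one of them is a point mass. There is also a sequence of $\delta_n$-equilibria whose trajectories are not tight.
\end{corollary}

\noindent{\it Remark.} The sign of $h$ enters \eqref{c0} for the following reason. When $h>0$, a very long delay on an event of very small probability can compensate the maximizer for following an unfavorable path, and the delay is invisible in the limit law. When $h<0$, a delay can only harm the maximizer.

\section{Proof of the main result}

The section is arranged as follows. Propositions \ref{prop1} and \ref{prop2} approximate $u$ and $v$ by piecewise smooth functions and select the corresponding actions. Lemma \ref{lem1} shows what the maximizer can gain by deviating from a play, and Lemma \ref{lem2} shows that the minimizer can prevent any larger gain. Lemma \ref{lem3} provides a play that tracks a given law. The theorem and its corollaries follow. The two propositions are proved last.

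Exchanging the players and replacing $(g,h,u,W)$ by $(-g,-h,-u,-W)$ turns the upper game into the lower one, so we work with the latter. Let $\underline h=\min|h|$, let $\|S\|$ be the operator norm, and let $\bar B(y,r)$ be the closed ball. Fix $e\in\Sp$, and put $\bar p=e$ when $p=0$. The generator of \eqref{state} is given by
\[
\cL(a,c,b,d;p,S)=\frac12(a-b)'S(a-b)+(c+d)(a+b)\cdot p .
\]

Throughout, $k\in\{1,\infty\}$. On $\{p\ne0\}$, the function $F_k$ is continuous, nondecreasing in $S$, and positively homogeneous of degree one in $(p,S)$. Moreover,
\[
-2\|S\|\le F_1(p,S)\le F_\infty(p,S)\le2\|S\|.
\]
Set $F_k^\pm=F_k$ for $p\neq0$ and $F_k^\pm(0,S)=\pm2\|S\|$. Then $F_k^+$ is upper and $F^-_k$ is lower semicontinuous. We consider the problem
\begin{equation}\label{pdek}
F_k(Dw,D^2w)+h=0\ \text{ in }G,\qquad w=g\ \text{ on }\pl G.
\end{equation}
A bounded upper semicontinuous $w$ on $\bar G$ is a {\it subsolution} if $w\le g$ on $\pl G$, and $F_k^+(D\phi,D^2\phi)+h\ge0$ at every point of $G$ where $w-\phi$ has a local maximum, $\phi\in C^2$. {\it Supersolutions} are defined symmetrically, using $F_k^-$. A {\it solution} is both.

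\begin{definition}\label{def2}
A function $w\in C(\bar G)$ is a {\it $k$-upper function} if $w\ge g$ on $\pl G$ and there are $r>0$, finitely many compact sets $E_i$ with union $\bar G$, and functions $\varphi_i\in C^2_c(\R^m)$, such that for every $i$ and $y\in E_i$,
\[
\varphi_i(y)=w(y),\qquad \varphi_i\ge w\text{ on }\bar G\cap\bar B(y,r),\qquad
F_k^+(D\varphi_i(y),D^2\varphi_i(y))+h(y)<0 .
\]
A {\it $k$-lower function} is defined by reversing the inequalities between $w$ and $g$ and between $\varphi_i$ and $w$, and requiring $F_k^-+h>0$ in the last condition.
\end{definition}

Given such a function, let $i(y)$ be the least $i$ with $y\in E_i$. Let $p(y)$ and $S(y)$ be the gradient and Hessian of $\varphi_{i(y)}$ at $y$.

\begin{proposition}\label{prop1}
Problem \eqref{pdek} has a unique solution $v_k$, and $v:=v_1\le v_\infty=u$. The function $v_k$ is a uniform limit of $k$-upper functions, and also of $k$-lower functions.
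\end{proposition}

\begin{proposition}\label{prop2}
(i) For every $k$-upper function there are $\kappa>0$, $L\in\N$ and a Borel map $z:\bar G\times\cH\to\Sp\times[0,L]$ such that
\[
\cL(a,c,z(y,a,c);p(y),S(y))+h(y)\le-\kappa,\qquad y\in\bar G,\ (a,c)\in\cH,\ c\le k .
\]
(ii) For every $k$-lower function there are $\kappa>0$ and $K\in\N$, $K\le k$, such that, with $a(y)$ the vector $\bar p$ corresponding to $p=p(y)$,
\[
\cL(a(y),K,b,d;p(y),S(y))+h(y)\ge\kappa,\qquad y\in\bar G,\ (b,d)\in\cH .
\]
\end{proposition}

We will use the local property of It\^o integrals: two integrals agree on $[0,t]$, a.s.\ on the event that their integrands agree a.e.\ on $[0,t]$.

\begin{lemma}\label{lem1}
Let $(Y,\beta)\in M\times\Gamma$ have trajectory $\bX$. Let $\sigma$ be a finite $\{\cF_t\}$-stopping time taking finitely many values, all dyadic rationals. Then
\[
\sup_{\tilde Y\in M}J^x(\tilde Y,\beta)\ge\EE N^{v_k}_\sigma(\bX)
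\]
in each of the following cases: (a) $k=1$ and $\sigma$ is constant; (b) $k=\infty$ and $\beta$ is pathwise.
\end{lemma}

\begin{proof}
Let $w$ be a $k$-lower function. Take $\kappa,K,a(\cdot)$ from Proposition \ref{prop2}(ii), and set $a=e$ outside $\bar G$. Let $\Delta$ be a negative power of $2$, so small that the values of $\sigma$ are among the points $t_j=j\Delta$. All controls constructed below declare the bound $K\vee\bS(Y)$, which in case (a) equals $\bS(Y)$.

Let $Y^{(0)}$ have the same process as $Y$. Given $Y^{(j)}$, let $X^{(j)}$ be the state under $(Y^{(j)},\beta)$. Obtain $Y^{(j+1)}$ from $Y^{(j)}$ by replacing its values on $[t_j,t_{j+1})\times\{\sigma\le t_j\}$ by $(a(X^{(j)}_{t_j}),K)$. Let $\tilde Y$ be the control that agrees with $Y^{(j)}$ on $[0,t_j)$ for all $j$, and let $\tilde X,\tilde\tau,\tilde\bX$ correspond to $(\tilde Y,\beta)$. By Definition \ref{def1}(ii), $\tilde X=X^{(j)}$ on $[0,t_j]$. Hence
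\[
\tilde Y^0_t=(a(\tilde X_{t_j}),K)\qquad\text{for }t\in[t_j,t_{j+1}),\text{ on }\{\sigma\le t_j\}.
\]
Also $\tilde X=X$ on $[0,\sigma]$. In case (a) this follows from Definition \ref{def1}(ii), and in case (b) from Definition \ref{def1}(iii), applied on each event $\{\sigma=t_j\}$.

On $H_j=\{\sigma\le t_j<\tilde\tau\}$, put $y=\tilde X_{t_j}$, $\varphi=\varphi_{i(y)}$ and $s_j=t_{j+1}\w\tilde\tau$. The coefficients of $\tilde X$ are bounded independently of $\Delta$, so
\[
\EE\Big[\sup_{t_j\le s\le t_{j+1}}|\tilde X_s-y|^4\,\Big|\,\cF_{t_j}\Big]\le c\Delta^2 .
\]
On $[t_j,s_j]$, the drift of $\varphi(\tilde X_s)+\int_0^sh(\tilde X)$ is at least $\kappa-\vartheta(|\tilde X_s-y|)$, for a bounded modulus of continuity $\vartheta$ independent of $\Delta$. Furthermore $w(y)=\varphi(y)$, and $w(\tilde X_{s_j})\ge\varphi(\tilde X_{s_j})$ outside an event of conditional probability at most $c\Delta^2/r^4$. It\^o's formula therefore gives, on $H_j$,
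\[
\EE\big[N^w_{t_{j+1}}(\tilde\bX)-N^w_{t_j}(\tilde\bX)\,\big|\,\cF_{t_j}\big]\ge\kappa\,\EE[s_j-t_j\,|\,\cF_{t_j}]-\Delta\eps(\Delta),
\]
where $\eps(\Delta)$ is deterministic and tends to $0$ with $\Delta$. Take $\Delta$ so small that $\eps(\Delta)\le\kappa$. Since $\sum_{j<n}\Delta1_{H_j}\le\Delta+\sum_{j<n}(s_j-t_j)1_{H_j}$, summation yields, for all large $n$,
\[
\EE N^w_{t_n}(\tilde\bX)\ge\EE N^w_\sigma(\bX)-\kappa\Delta .
\]
If $h<0$, this implies $\EE\tilde\tau<\infty$. If $h>0$, we may assume $\EE\tilde\tau<\infty$, since otherwise $J^x(\tilde Y,\beta)=+\infty$. Letting $n\to\infty$ and using $w\le g$ on $\pl G$, we get $J^x(\tilde Y,\beta)\ge\EE N^w_\sigma(\bX)-\kappa\Delta$. Now let $\Delta\to0$ and then $w\to v_k$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\eps>0$, and let $Y^*,Z^*\in M$ have trajectory $\bX^*$, with exit time satisfying $\EE\tau^*<\infty$. Consider the pairs $(Y,\sigma)$, where $Y\in M$, $\bS(Y)\le k$, $\sigma$ is a $[0,\infty]$-valued stopping time, and $Y^0=Y^{*0}$ a.e.\ on $[0,\sigma)$, a.s. To these pairs one can assign controls $Z=\cR_k(Y,\sigma)$, all with the same declared bound, so that:
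\begin{itemize}
\item[a.] $Z^0=Z^{*0}$ on $[0,\sigma)$;
\item[b.] $J(x,Y,Z)\le\EE N^{v_k}_\sigma(\bX^*)+\eps$;
\item[c.] for every $t$, the processes of $\cR_k(Y,\sigma)$ and $\cR_k(\tilde Y,\tilde\sigma)$ agree a.e.\ on $[0,t]$, a.s.\ on the event that $\sigma\w t=\tilde\sigma\w t$ and $Y^0=\tilde Y^0$ a.e.\ on $[0,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a $k$-upper function $w\le v_k+\eps$, and take $\kappa,L,z$ from Proposition \ref{prop2}(i). By uniform continuity there are numbers $r\ge r_1\ge r_2\ge\dots>0$ with the following property. For all $i$ and all actions with $c\le l$ and $d\le L$, the function $\cL(a,c,b,d;D\varphi_i,D^2\varphi_i)+h$ differs by at most $\kappa$ at any two points of $\bar G$ within distance $r_l$.

The strategy must not use $\bS(Y)$, so it adapts to the observed size of $C$. Define the stopping times
\[
\rho_l=\inf\Big\{t:\int_0^t1_{\{C_s>l\}}ds>0\Big\},\qquad l\in\N .
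\]
Then $\rho_l=\infty$ for $l\ge\bS(Y)$. Put $Z^0=Z^{*0}$ on $[0,\sigma)$, so that $X=X^*$ up to time $\sigma$, and let $\sigma_0=\sigma\w\tau^*$. Suppose the play has been defined up to $\sigma_j$. If $\sigma_j=\infty$ or $X_{\sigma_j}\in\pl G$, set $\sigma_{j+1}=\sigma_j$. Otherwise let $y=X_{\sigma_j}$ and $l=\min\{l':\rho_{l'}>\sigma_j\}$, and use
\[
Z^0_t=z(y,A_t,C_t)\quad\text{until}\quad
\sigma_{j+1}=\rho_l\w\inf\{t\ge\sigma_j:\ X_t\notin G\text{ or }|X_t-y|\ge r_l\}.
\]
As $y$ is frozen, $X$ is given on this interval by an explicit integral. After time $\sigma\vee\tau$ use $Z^0=(e,0)$. Declare the bound $L\vee\bS(Z^*)$.

Only finitely many intervals can end at one of the times $\rho_l$. Every other interval completed inside $G$ displaces $X$ by at least $r_{\bS(Y)}$. The coefficients are bounded, so infinitely many intervals cannot be completed in finite time. Thus $Z$ is a well defined control, and (a) holds. On the event in (c) we have $\rho_l\w t=\tilde\rho_l\w t$ for all $l$. Induction on $j$ and the local property of the integral then give (c).

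For a.e.\ $t\in[\sigma_j,\sigma_{j+1})$ we have $C_t\le l$ and $|X_t-y|\le r_l$. Hence $\varphi_{i(y)}(X)+\int h(X)$ has nonpositive drift there. Since $\varphi_{i(y)}$ equals $w$ at $y$ and dominates it on $\bar G\cap\bar B(y,r)$, we get
\[
\EE N^w_{\sigma_{j+1}\w t}(\bX)\le\EE N^w_{\sigma_j\w t}(\bX).
\]
Letting $j\to\infty$ gives $\EE N^w_t(\bX)\le\EE N^w_{\sigma\w t}(\bX^*)$, and the right side is bounded in $t$. If $h>0$, it follows that $\EE\tau<\infty$. If $h<0$, we may assume $\EE\tau<\infty$, since otherwise $J=-\infty$. Let $t\to\infty$ and use $w\ge g$ on $\pl G$ and $w\le v_k+\eps$ to obtain (b).
\end{proof}

We next construct a play that tracks a given $Q\in\cP_x$. Let $\Delta\in(0,1)$; from now on $o(1)$ refers to $\Delta\to0$. Consider the sequence $(\xi_{j\Delta},T\w j\Delta)_{j\ge0}$ under $Q$. Using regular conditional distributions, we realize a copy $(y_j,\hat T\w j\Delta)_{j\ge0}$ of it on $\Omega$, in which the $j$th term is a Borel function of the preceding terms and of $W_{j\Delta}-W_{(j-1)\Delta}$. Let $\{\cK_j\}$ be the natural filtration of the copy. Then $\cK_j\subset\cF_{j\Delta}$, and by independence of the increments of $W$,
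\begin{equation}\label{imm}
\text{every $\{\cK_j\}$-martingale is an $\{\cF_{j\Delta}\}$-martingale.}
\end{equation}
The index $\nu=\min\{j:\hat T<j\Delta\}$ is a $\{\cK_j\}$-stopping time, and $y_j=y_\nu\in\pl G$ for $j\ge\nu$. For $w\in C(\bar G)$ put
\[
\hat N^w_j=w(y_j)+\Delta\sum_{i<j\w\nu}h(y_i),\qquad 0\le j\le\infty .
\]
Under $Q$, the same function of the sequence differs from $N^w_{j\Delta}$ by at most
\[
\Delta\|h\|_\infty+T\sup_{|s-t|\le\Delta}|h(\xi_s)-h(\xi_t)|,
\]
which tends to $0$ in $L^1(Q)$. A $\{\cK_j\}$-stopping time $\iota$, viewed as a function of the sequence, defines a $\{\cG_t\}$-stopping time $\iota\Delta$. Thus, uniformly in $\iota$,
\begin{equation}\label{disc}
\EE\hat N^w_\iota=E_QN^w_{\iota\Delta}+o(1).
\end{equation}

Choose a finite set $G_\Delta\subset G$ that contains $x$ and is $\Delta$-dense in $\bar G$. Let $\pi:\bar G\to G_\Delta$ be a Borel nearest point map. As $G$ is a bounded $C^2$ domain, there is a modulus $\vartheta_G$ such that any $y,\tilde y\in G$ are joined by a polygonal arc in $G$ of diameter at most $\vartheta_G(|y-\tilde y|)$. Fix such an arc for each pair in $G_\Delta$, and a nearest boundary point for each element of $G_\Delta$.

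Let $R\ge0$ be an integrable $\cF_{\nu\Delta}$-measurable variable, to be chosen later, with $R=0$ if $h<0$. Let $\chi\in\{0,1\}$ be a function of $W_{(\nu+1)\Delta}-W_{\nu\Delta}$ with $\PP(\chi=1)=\Delta$. It is independent of $\cF_{\nu\Delta}$. Define a path $X^*$ as follows.
\begin{itemize}
\item It rests at $x$ during $[0,\Delta]$.
\item For $1\le j\le\nu$, it runs at constant speed along the arc from $\pi(y_{j-1})$ to $\pi(y_j)$ during $[j\Delta,(j+1)\Delta]$.
\item It then waits at $\pi(y_\nu)$ for the time $\Theta=\chi R/(\Delta\,h(\pi(y_\nu)))$.
\item Finally it moves straight to the nearest boundary point in time $\Delta$, and stops.
\end{itemize}
Its velocity is bounded and progressively measurable. So $X^*$ is the state \eqref{state} under the controls $Y^*,Z^*$ given by
\[
A^*=B^*=\dot X^*/|\dot X^*|,\qquad C^*=0,\qquad D^*=|\dot X^*|/2,
\]
with $A^*=B^*=e$ when $\dot X^*=0$. The exit time $\tau^*=(\nu+2)\Delta+\Theta$ is integrable. Let $I_t$ be the running payoff collected by time $t$ during the wait of length $\Theta$. Then $0\le I_t\le I_\infty=\chi R/\Delta$, and $\EE I_\infty=\EE R$.

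\begin{lemma}\label{lem3}
Whatever the choice of $R$, the trajectory $\bX^*$ converges in law to $Q$ as $\Delta\to0$. Moreover, for every $w\in C(\bar G)$,
\begin{equation}\label{track}
\EE\sup_{0\le t\le\infty}\big|N^w_t(\bX^*)-\hat N^w_{\lceil t/\Delta\rceil}-I_t\big|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\max_j|y_{j+1}-y_j|$. It tends to $0$ in probability, because $\xi$ is uniformly continuous $Q$-a.s. By construction,
\[
\sup_t|X^*_{t}-y_{\lceil t/\Delta\rceil}|\le\zeta:=\vartheta_G(\omega+2\Delta)+\omega+2\Delta .
\]
Also $|\tau^*-\hat T|\le3\Delta$ on $\{\chi=0\}$. The linear interpolation of $\{y_j\}$, paired with $\hat T$, converges in law to $Q$. Hence so does $\bX^*$.

Let $\vartheta$ be a bounded modulus of continuity for both $w$ and $h$. The supremum in \eqref{track} is at most $(1+\nu\Delta)\vartheta(\zeta+\omega)+3\Delta\|h\|_\infty$. Here $\nu\Delta\le\hat T+\Delta$, and the law of $\hat T$ is fixed and has finite mean. This proves \eqref{track}.
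\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
{\it Necessity.} Let $(Y^n,\beta^n)$ be $\delta_n$-optimal plays whose trajectories $\bX^n$ converge in law to $Q$. By \eqref{value}, $|J^x(Y^n,\beta^n)-u(x)|\le\delta_n$. Since $|h|\ge\underline h$, the expected exit times are bounded, and so $E_QT<\infty$. The other conditions defining $\cP_x$ are closed in $\{T<\infty\}$. Hence $Q\in\cP_x$.

For dyadic $t$, Lemma \ref{lem1}(a) gives $\EE N^v_t(\bX^n)\le u(x)+\delta_n$. As $N^v_t$ is bounded and continuous on $\cX$, \eqref{c1} follows for dyadic $t$, and then for all $t$. Letting $t\to\infty$, and recalling that $u=v$ on $\pl G$, we get $E_QN^u_\infty\le u(x)$. If $h<0$, then $N^u_\infty$ is continuous and bounded above on $\{T<\infty\}$, so
\[
E_QN^u_\infty\ge\limsup_nJ^x(Y^n,\beta^n)=u(x).
\]
This proves \eqref{c0}.

Now let the $\beta^n$ be pathwise. By approximation from the right, truncation and dominated convergence, it suffices to prove \eqref{c2} when $\sigma$ takes finitely many dyadic values $t_1<\dots<t_l$. The $\sigma$-field $\cG_t$ is generated by continuous functions, so the $Q$-continuity sets in $\cG_t$ form an algebra that generates it. We may therefore approximate each $\{\sigma=t_i\}$ in $Q$-measure by a continuity set $O_i\in\cG_{t_i}$. The stopping time
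\[
\tilde\sigma=t_l\w\min\{t_i:(\xi,T)\in O_i\}
\]
then equals $\sigma$ with probability as close to one as we wish. The function $N^u_{\tilde\sigma}$ is bounded and $Q$-a.s.\ continuous, and $\tilde\sigma(\bX^n)$ is an $\{\cF_t\}$-stopping time. By Lemma \ref{lem1}(b),
\[
E_QN^u_{\tilde\sigma}=\lim_n\EE\big[N^u_{\tilde\sigma}(\bX^n)\big]\le u(x),
\]
and \eqref{c2} follows.

For a limit of equilibria, \eqref{c2} and its counterpart for the upper game give $E_QN^u_\sigma=u(x)$ for all stopping times $\sigma$. Thus $N^u$ is a martingale.

\medskip\noindent
{\it Sufficiency.} We use the play $(Y^*,Z^*)$ constructed above, and Lemma \ref{lem2} with $\eps=\Delta$. In each case we choose $R$ and a strategy $\beta$ that answers $Y^*$ by $Z^*$, such that
\begin{equation}\label{goal}
\sup_{Y\in M}J^x(Y,\beta)\le u(x)+o(1),\qquad J(x,Y^*,Z^*)=u(x)+o(1).
\end{equation}
Then $(Y^*,\beta)$ is a $\delta_n$-optimal play for all sufficiently small $\Delta$. Choosing $\Delta=\Delta_n\to0$ accordingly, we obtain the result from Lemma \ref{lem3}.

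\medskip\noindent
{\it Part (i).} Take the constant $R=u(x)-E_QN^u_\infty$. It is nonnegative by \eqref{c1}, and vanishes for $h<0$ by \eqref{c0}. By \eqref{disc} and \eqref{track}, uniformly in $t\in[0,\infty]$,
\[
\EE N^v_t(\bX^*)=E_QN^v_{\lceil t/\Delta\rceil\Delta}+\EE I_t+o(1).
\]
Taking $t=\infty$ gives the second relation in \eqref{goal}. For $t\le\Delta^{-1/2}$, we use \eqref{c1} and the bound $\EE I_t\le\|h\|_\infty t\,\PP(\chi=1)=o(1)$. For $t>\Delta^{-1/2}$, the first term on the right is $E_QN^u_\infty+o(1)$, uniformly in $t$, and the second is at most $R$. Therefore
\begin{equation}\label{det}
\sup_{0\le t\le\infty}\EE N^v_t(\bX^*)\le u(x)+o(1).
\end{equation}
Let $Y^*$ declare the bound $1$. For $Y\in M$ define the deterministic time
\[
t(Y)=\sup\{t:\ \PP(Y^0=Y^{*0}\text{ a.e.\ on }[0,t])=1\},
\]
and set
\[
\beta[Y]=\begin{cases}\cR_1(Y,t(Y))&\text{if }\bS(Y)=1,\\ \cR_\infty(Y,0)&\text{if }\bS(Y)\ge2.\end{cases}
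\]
If two controls a.s.\ agree a.e.\ on $[0,t]$, they have the same value of $t(\cdot)\w t$. Hence $\beta\in\Gamma$ by Lemma \ref{lem2}(c). Since $t(Y^*)=\infty$, it answers $Y^*$ by $Z^*$. The first relation in \eqref{goal} follows from Lemma \ref{lem2}(b), using \eqref{det} when $\bS(Y)=1$, and $N^u_0=u(x)$ otherwise.

\medskip\noindent
{\it Part (ii).} Consider the Snell envelope of $\{\hat N^u_j\}$ in the filtration $\{\cK_j\}$, and let $\{\mu_j\}$ be the martingale in its Doob decomposition, with the same initial value. Since $\sup_j|\hat N^u_j|$ is integrable, $\mu$ is uniformly integrable. It dominates $\hat N^u$, and it is constant from time $\nu$ on because $\hat N^u$ is. By \eqref{c2}, \eqref{disc} and $\hat N^u_0=u(x)$,
\[
\mu_0=\sup_\iota\EE\hat N^u_\iota=u(x)+o(1),
\]
the supremum being over $\{\cK_j\}$-stopping times. Take $R=\mu_\nu-\hat N^u_\nu$ if $h>0$, and $R=0$ if $h<0$. By \eqref{track},
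\[
J(x,Y^*,Z^*)=\EE\hat N^u_\nu+\EE R+o(1).
\]
This equals $\mu_0+o(1)$ if $h>0$, and $E_QN^u_\infty+o(1)$ if $h<0$. In both cases the second relation in \eqref{goal} holds.

Let $\sigma$ be any $\{\cF_t\}$-stopping time, and put $\iota=\lceil\sigma/\Delta\rceil$. We have $I_\sigma\le1_{\{\iota>\nu\}}\chi R/\Delta$, and $1_{\{\iota>\nu\}}R$ is $\cF_{\nu\Delta}$-measurable, hence independent of $\chi$. By \eqref{track}, \eqref{imm} and optional sampling, uniformly in $\sigma$,
\begin{equation}\label{stop}
\EE N^u_\sigma(\bX^*)\le\EE\big[\hat N^u_\iota+1_{\{\iota>\nu\}}R\big]+o(1)\le\EE\mu_\iota+o(1)=u(x)+o(1).
\end{equation}
Define
\[
\sigma(Y)=\inf\Big\{t:\int_0^t1_{\{Y^0_s\ne Y^{*0}_s\}}ds>0\Big\},\qquad\beta[Y]=\cR_\infty(Y,\sigma(Y)).
\]
By Lemma \ref{lem2}, $\beta$ is a pathwise strategy that answers $Y^*$ by $Z^*$, and \eqref{stop} gives the first relation in \eqref{goal}.

\medskip\noindent
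{\it Part (iii).} Now $E_QN^u_\sigma=u(x)$ for all stopping times. Take $R=0$. The argument for \eqref{stop}, applied to both $\hat N^u$ and $-\hat N^u$, gives
\[
\EE N^u_\sigma(\bX^*)=u(x)+o(1),
\]
uniformly over $\{\cF_t\}$-stopping times. Define $\beta$ as in part (ii). Define $\alpha$ in the same way for the upper game, from the same processes $Y^{*0},Z^{*0}$. Let $Y^*$ and $Z^*$ declare the constant bounds declared by $\alpha$ and $\beta$, respectively. Then $\beta[Y^*]=Z^*$ and $\alpha[Z^*]=Y^*$, and \eqref{goal} holds together with its counterpart for the upper game. So $(Y^*,Z^*)$ is a $\delta_n$-equilibrium for all small $\Delta$.
\qed

\medskip
In the next two proofs we use the fact that if $N^u$ is a martingale in some filtration larger than $\{\cG_t\}$, then it is a $\{\cG_t\}$-martingale.

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
By It\^o's formula and \eqref{pde}, $dN^u_t=2|Du(X_t)|dW_t$ up to time $\tau$. So $N^u$ is a martingale, and $\underline h\,\EE[t\w\tau]\le2\|u\|_\infty$ for all $t$. Theorem \ref{th1}(iii) applies. Equation \eqref{sde} is a special case, because $q\cdot Du=0$.

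The field $\bar p$ is $C^1$ in $G$, and $(D\bar p)\bar p=q$. Thus $\gamma$ is $C^2$, with $\ddot\gamma=q(\gamma)$. It reaches $\pl G$ in both directions, since $u\circ\gamma$ has derivative at least $\min|Du|$. It\^o's formula shows that $\gamma(2W)$ solves \eqref{sde} up to its exit time. (This is the representation of Doss \cite{Dos} and Sussmann \cite{Sus}.)
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.}
By symmetry, assume $h>0$. We first find an arc from $x$ to $\pl G$ along which $u$ strictly decreases. Following Armstrong and Smart \cite{AS}, we use the functions $u_r(y)=\min_{\bar B(y,r)}u$.

Fix $\lambda\in(0,\underline h/4)$, suppose $\bar B(y,2r)\subset G$, and let $\psi(s)=u(y)-cs-\lambda s^2$ with $c\ge0$. For the function $\psi(|\cdot-y|)$, the operator $F^-_\infty$ takes the value $-4\lambda$ away from $y$, and also at $y$ if $c=0$. Since $u$ is a supersolution, $u-\psi(|\cdot-y|)$ has no local minimum at such points. With $c=0$ this gives $u_{2r}(y)\le u(y)-4\lambda r^2$. We can therefore choose $c\ge0$ so that $\psi(2r)=u_{2r}(y)$. Then $u\ge\psi(|\cdot-y|)$ at $y$ and on the sphere of radius $2r$, hence in the ball. Consequently
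\begin{equation}\label{conc}
u_r(y)\ge\psi(r)=\tfrac12\big(u(y)+u_{2r}(y)\big)+\lambda r^2 .
\end{equation}
Put $x_0=x$. As long as $\bar B(x_j,2r)\subset G$, let $x_{j+1}$ minimize $u_r$ over $\bar B(x_j,r)$. Then $u_r(x_{j+1})=u_{2r}(x_j)$ and $u_r(x_{j-1})\le u(x_j)$. By \eqref{conc}, the nonnegative decrements $u_r(x_j)-u_r(x_{j+1})$ increase by at least $2\lambda r^2$ at each step. Hence
\[
u_r(x_i)-u_r(x_j)\ge\lambda r^2\big(j(j-1)-i(i-1)\big),\qquad i\le j .
\]
In particular the sequence stops, within $2r$ of $\pl G$, after $O(1/r)$ steps. Interpolate linearly, with $x_j$ placed at time $jr$, and let $r\to0$ along a subsequence. We obtain a Lipschitz curve $\gamma$ from $x$ to $\pl G$ with $u(\gamma(s))-u(\gamma(t))\ge\lambda(t^2-s^2)$ for $s\le t$. Reparametrize it as a continuous map $\Phi:[u_-,u(x)]\to\bar G$ with $u(\Phi(s))=s$, $\Phi(u(x))=x$ and $\Phi(u_-)\in\pl G$.

Let $f\ge0$ be continuous, with compact support in $(u_-,u(x))$, and with $f\ge1$ on some interval $[c_1,c_2]$, $c_1<c_2$. For $n\ge0$ take a weak solution of
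\[
dU_t=nf(U_t)dW_t-h(\Phi(U_t))dt,\qquad U_0=u(x),
\]
stopped at the time $T$ when it reaches $u_-$. It exists because the coefficients are bounded and continuous, and it never exceeds $u(x)$. We have $\EE T\le(u(x)-u_-)/\underline h$, and $N^u$ is a martingale along $(\Phi(U),T)$. By Theorem \ref{th1}(iii), the law $Q_n$ of this pair is a limit of equilibria. The law $Q_0$ is a point mass.

The process $U$ reaches the midpoint $\bar c$ of $[c_1,c_2]$ before time $T$. By It\^o's formula for $(U-\bar c)^2$, it then leaves this interval in expected time $O(n^{-2})$. So the family $\{Q_n\}$ is not tight, and in particular it is infinite. Finally, for each $n$ choose a $\delta_n$-equilibrium whose trajectory has law within $1/n$ of $Q_n$ in the Prokhorov metric. These trajectories are not tight.
\qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop1}.}
{\it Comparison.} We show that $w_1\le w_2$ for every subsolution $w_1$ and supersolution $w_2$. Take $\lambda>0$ with $(\lambda-1)h>0$. By homogeneity, $\lambda w_2$ is a supersolution for the data $(\lambda g,\lambda h)$. Suppose that the maximum of $w_1-\lambda w_2$ is not attained on $\pl G$. Let $(y_\eps,\tilde y_\eps)$ maximize
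\[
w_1(y)-\lambda w_2(\tilde y)-\frac{|y-\tilde y|^4}{4\eps}
\]
over $\bar G\times\bar G$. Along a subsequence $\eps\to0$, both points converge to one point of $G$.

If $y_\eps=\tilde y_\eps$, then $w_1$ and $\lambda w_2$ are touched there, from above and below respectively, by functions with zero gradient and Hessian. This gives $h(y_\eps)=0$, which is impossible. So $p=\eps^{-1}|y_\eps-\tilde y_\eps|^2(y_\eps-\tilde y_\eps)\ne0$. The theorem on sums \cite[Theorem 3.2]{CIL} provides matrices $S_1\le S_2$ such that $(p,S_1)$ is in the closed superjet of $w_1$ at $y_\eps$, and $(p,S_2)$ is in the closed subjet of $\lambda w_2$ at $\tilde y_\eps$. As $F_k$ is continuous on $\{p\ne0\}$,
\[
h(y_\eps)\ge-F_k(p,S_1)\ge-F_k(p,S_2)\ge\lambda h(\tilde y_\eps).
\]
In the limit this contradicts the choice of $\lambda$. Hence $w_1-\lambda w_2\le|1-\lambda|\,\|g\|_\infty$, and we let $\lambda\to1$.

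\medskip\noindent
{\it Barriers.} Let $y_0\in\pl G$ and $\eps>0$. Take a ball $\bar B(y_1,\rho)$ that meets $\bar G$ only at $y_0$. Put $\mu=(1+1/\rho)^2$ and
\[
\varphi^\pm(y)=g(y_0)\pm\eps\pm\Lambda\big(e^{-\mu\rho}-e^{-\mu|y-y_1|}\big),\qquad
\ell(y)=\Lambda\mu e^{-\mu|y-y_1|}.
\]
For large $\Lambda$ we have $\varphi^-\le g\le\varphi^+$ on $\pl G$ and $\ell>\|h\|_\infty$ on $\bar G$. For $\varphi^+$ we have $F_k\le F_\infty=-2\mu\ell$. For $\varphi^-$, write $s=1-b\cdot\bar p\in[0,2]$. The component of $\bar p-b$ along $\bar p$ is $s$, and the orthogonal component has squared length at most $2s$. Therefore
\[
F_k\ge F_1\ge\ell\min_s\Big\{\frac\mu2s^2-\frac s\rho+2-s\Big\}\ge\frac32\ell .
\]
So $\varphi^+$ is a $k$-upper function and $\varphi^-$ is a $k$-lower function.

\medskip\noindent
{\it Perron's argument.} Let $\overline w$ be the infimum of all $k$-upper functions, and $\underline w$ the supremum of all $k$-lower functions. A test function that touches an upper function from below at $y\in G$ also touches $\varphi_{i(y)}$ from below there. It follows that upper functions are supersolutions. Likewise, lower functions are subsolutions. By comparison and the barriers, $\underline w\le\overline w$, and both are bounded and equal to $g$ on $\pl G$. Also $\overline w$ is upper and $\underline w$ is lower semicontinuous.

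The minimum of two upper functions is an upper function: intersect the sets $E_i$ of each with the compact set where that function is the minimum.

Suppose $\overline w$ is not a subsolution. Then there are $\phi\in C^2_c(\R^m)$ and a closed ball $O\subset G$, centered at some $y_0$, such that $\phi(y_0)=\overline w(y_0)$, $\phi>\overline w$ on $O\setminus\{y_0\}$, and $F_k^+(D\phi,D^2\phi)+h<0$ on $O$. For some $\eta>0$ we have $\overline w<\phi-\eta$ on $\pl O$. By compactness, a minimum $w$ of finitely many upper functions satisfies $w<\phi-\eta$ on $\pl O$. Let $\tilde w=w\w(\phi-\eta)$ on $O$, and $\tilde w=w$ elsewhere. Then $\tilde w$ is an upper function. Indeed, on $E_i\cap\{\tilde w=w\}$ we keep $\varphi_i$. On the set $O\cap\{\phi-\eta\le w\}$, which is compact and disjoint from $\pl O$, we use $\phi-\eta$, cut off outside $O$, and we decrease $r$ if necessary. But $\tilde w(y_0)<\overline w(y_0)$, a contradiction.

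So $\overline w$ is a subsolution, and in the same way $\underline w$ is a supersolution. By comparison, $\overline w=\underline w=:v_k$, and this continuous function is the unique solution. Each point of $\bar G$ has a neighborhood on which some upper function is below $v_k+\eps$. A finite minimum of these lies between $v_k$ and $v_k+\eps$ on $\bar G$. The same argument applies to lower functions. Since $F_1^+\le F_\infty^+$, comparison gives $v_1\le v_\infty$.

It remains to identify $v_\infty$. The definition of viscosity solution in \cite{AB10} agrees with ours when $D\phi\ne0$. When $D\phi=0$, it uses only test functions with $D^2\phi=\lambda I$, and assigns to $\Delta_\infty\phi$ the value $\lambda$. If $\phi$ touches $u$ from above at $y$ with $D\phi(y)=0$, then so does $u(y)+\frac\lambda2|\cdot-y|^2$, locally, for every $\lambda>\|D^2\phi(y)\|$. Hence $2\|D^2\phi(y)\|+h(y)\ge0$. The supersolution inequality is similar. Thus $u$ solves \eqref{pdek} with $k=\infty$, and $u=v_\infty$.
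\qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop2}.}
Write $p=p(y)$ and $S=S(y)$, and let $\Lambda\ge1$ bound $\|S\|$. We use two elementary facts: $(\bar p\pm b)\cdot p=\frac12|p|\,|\bar p\pm b|^2$ for $b\in\Sp$, and the map $\zeta\mapsto\frac12\zeta'S\zeta$ is $2\Lambda$-Lipschitz on $\{|\zeta|\le2\}$.

(i) By compactness of the sets $E_i$, there is $\kappa>0$ such that every $y\in\bar G$ satisfies
\[
2\|S\|+h(y)\le-2\kappa,\qquad\text{or}\qquad |p|\ge\kappa\ \text{ and }\ F_k(p,S)+h(y)\le-2\kappa .
\]
Where the first alternative holds, take $z=(-\bar p,0)$. Then $\cL\le2\|S\|$. At the other points put $\theta=\kappa/(2\Lambda)$, and distinguish two cases.

If $|a-\bar p|>\theta$, take $z=(-\bar p,L)$. Then $\cL\le2\Lambda-L\kappa\theta^2/2$, which is at most $-\|h\|_\infty-\kappa$ for $L$ large.

If $|a-\bar p|\le\theta$, take $z=(b,0)$. Here $b=-\bar p$ when $k=\infty$, and $b$ is a Borel selection of a minimizer in $F_1(p,S)$ when $k=1$. We have $c(a+b)\cdot p\le c(\bar p+b)\cdot p$. The right side is zero when $k=\infty$, and at most $(\bar p+b)\cdot p$ when $c\le k=1$. Hence $\cL\le F_k(p,S)+2\Lambda\theta=F_k(p,S)+\kappa$, as required.

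(ii) There is $\kappa>0$ such that every $y\in\bar G$ satisfies
\[
-2\|S\|+h(y)\ge2\kappa,\qquad\text{or}\qquad |p|\ge\kappa\ \text{ and }\ F_k(p,S)+h(y)\ge2\kappa .
\]
For all $(b,d)\in\cH$,
\[
\cL(\bar p,K,b,d;p,S)\ge\frac12(\bar p-b)'S(\bar p-b)+K(\bar p+b)\cdot p\ge-2\|S\| ,
\]
which settles the first alternative. Consider the second. If $k=1$, take $K=1$; the middle expression is then at least $F_1(p,S)$. If $k=\infty$, put $s=|\bar p+b|$. The middle expression is at least
\[
F_\infty(p,S)-2\Lambda s+\frac{K\kappa}2s^2\ge F_\infty(p,S)-\frac{2\Lambda^2}{K\kappa},
\]
and it suffices to take $K\ge2\Lambda^2/\kappa^2$.
\qed

\end{document}
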